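# A short proof of the Whittaker–Plancherel theorem for reductive p-adic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delorme proved that the Fourier–Whittaker transform is an isometric topological isomorphism from the Schwartz space of Whittaker functions onto a space of smooth invariant sections. We deduce this theorem from Harish-Chandra's Plancherel theorem for the group. The proof covers every connected reductive group over every non-archimedean local field. Its main tool is a bounded cut-off function that turns Whittaker Schwartz functions into Schwartz functions on the group.

## 1. Introduction

**Previous work.** The theorem is due to Delorme [D, Théorème 7.7], who also credits unpublished work of Harish-Chandra. Delorme computes weak constant terms of Jacquet integrals, and then unipotent transforms of wave packets by shifting contours. From these he derives an adjunction formula, his "Assertion A", and the surjectivity of the transform. Injectivity comes from Bernstein's theorem on the support of Plancherel measures.

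Shorter arguments are known for parts of the theorem.

- Sakellaridis and Venkatesh [SV, §6.3] deduce the $L^2$ formula for split groups from Harish-Chandra's theorem, by regularizing unipotent integrals of tempered matrix coefficients.
- Beuzart-Plessis [BP1, §2.14] refines this for quasi-split groups in characteristic zero. A streamlined account of the $L^2$ formula is in [BP2, §3.3].
- Lapid and Mao [LM, §2], in the same generality, show that these unipotent integrals stabilize and are compatible with Jacquet integrals.

Tang [T] obtains the direct integral decomposition for quasi-split groups by Wallach's method. One of his main steps is the surjectivity of the averaging map between the two Schwartz spaces. To my knowledge, Delorme's is the only existing proof of the full theorem, which includes the description of the image of the Schwartz space.

**What is new.** We give a short proof of the full theorem, including Assertion A. We express the Whittaker Fourier transform $\mathcal F_\psi$ and wave packet map $\mathcal W_\psi$ through their counterparts on the group:

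$$\mathcal F_\psi f=\kappa_J^*\,\mathcal F_G(\theta f),\qquad e_J\mathcal W_\psi\phi=\mathcal W_G(\kappa_J\phi).$$

Here $\theta$ is the cut-off, $e_J$ is left averaging over a small compact open subgroup $J$, and $\kappa_J$ is a matrix of polynomials in the spectral parameter. These identities and one limit formula give continuity, inversion, the image and the isometry in a few lines each.

The proof uses no constant terms, contour shifts, density arguments or direct integrals. It also needs neither a regularized integral of general tempered functions nor the stabilization theorem. The only unipotent integral we estimate is that of a discrete series coefficient.

**What is used.** Our one deep input is Harish-Chandra's Plancherel theorem for the Schwartz space of the group [W]. It is stated in §2, together with the standard facts we need. None of these involves a Whittaker character, and every assertion about Whittaker functions or functionals is proved here.

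Several ingredients are known, and we reprove them. The support property in Lemma 1 goes back to [CS, Proposition 6.1]. The Iwahori argument in that lemma appears in [D, §3.2], and Delorme uses it to show that wave packets are Schwartz. Lemma 4 is a form of [CS, Lemma 2.2], and the computation in Proposition 5 follows [LM, §2]. Deducing inversion from the group is the strategy of [SV].

## 2. The statement

### 2.1. Schwartz spaces

Let $F$ be a non-archimedean local field of any characteristic, and let $G$ be the group of $F$-points of a connected reductive $F$-group. Fix a maximal split torus $A_0$ with centralizer $M_0$, a minimal parabolic subgroup $P_0=M_0N$, and a maximal compact subgroup $K$ fixing a special point of the apartment of $A_0$. Let $\psi$ be a smooth unitary character of $N$ that is non-trivial on the root subgroup $N_\alpha$ of each simple root $\alpha$. Put

$$A^-=\{a\in A_0:\ |\alpha(a)|\le 1\text{ for all simple }\alpha\}.$$

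The letters $H$ and $J$ always denote open subgroups of $K$. We write $(e_Jf)(g)$ for the mean of $f(jg)$ over $j\in J$, and $\pi(e_J)$ for the projection onto the $J$-fixed vectors of a representation $\pi$. Inner products are linear in the first variable.

Let $h_0:M_0\to\mathfrak a_0$ be the usual logarithm map, and let $\|g\|$ be the $K$-bi-invariant height of [W, I.1]. For $g=nmk\in NM_0K$ put

$$\Delta(g)=\delta_{P_0}(m)^{1/2},\qquad \ell(g)=1+|h_0(m)|,$$
$$\Xi(g)=\int_K\Delta(k'g)\,dk',\qquad L(g)=1+\log\|g\|.$$

A *Whittaker function of level $H$* is a function on $G$ with $f(ngh)=\psi(n)f(g)$ for $n\in N$ and $h\in H$. Let $\mathcal C_\psi$ be the space of Whittaker functions $f$ of some level, and $\mathcal C_G$ the space of functions $\varphi$ bi-invariant under some $H$, for which respectively all the seminorms

$$\|f\|_{\psi,\nu}=\sup \Delta^{-1}\ell^{\nu}|f|,\qquad \|\varphi\|_{G,\nu}=\sup \Xi^{-1}L^{\nu}|\varphi|\qquad(\nu\in\mathbb N)$$

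are finite. Both spaces carry the inductive limit topology over $H$. We write $(\cdot,\cdot)_\psi$ and $(\cdot,\cdot)_G$ for the $L^2$ pairings on $N\backslash G$ and $G$.

### 2.2. Measures and representations

For a parabolic subgroup $P\supset M_0$, write $P=MU$ with $M\supset M_0$, and let $P^-=MU^-$ be its opposite. Call $P$ *anti-standard* if $P\supset P_0^-$. In that case $N=N_MU^-$, where $N_M=N\cap M$. Let $A_M$ be the maximal split central torus of $M$, let $X(M)$ be the compact torus of unitary unramified characters of $M$, and let $M^1$ be their common kernel.

Let $\Theta$ be the set of pairs $(P,\mathcal O)$, where $P=MU$ is anti-standard and $\mathcal O$ is an $X(M)$-orbit of classes of irreducible unitary discrete series of $M$.

We use the measures of [D, §2.2]:

- $K$ has volume one, and $dg=\delta_P(m)^{-1}du\,dm\,dk$.
- $\int_K\Phi=\int_{U^-}\Phi$ for continuous $\Phi$ with $\Phi(pg)=\delta_P(p)\Phi(g)$. This normalizes the measures on all unipotent radicals. The measure on $N_M$ is given by $dn=dn_M\,du^-$.
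- $A_M\cap K$ and $X(A_M)$ have volume one. The maps $X(M)\to X(A_M)$ and $X(M)\to\mathcal O$ preserve measures locally.

Let $(\sigma,Z)$ be a representation with class in $\mathcal O$, and let $d_\sigma$ be its formal degree. Let $(\pi,V)=(\pi_\sigma,V_\sigma)$ be the normalized induced representation $i_P^G\sigma$, with inner product

$$(v,w)=\int_K(v(k),w(k))\,dk=\int_{U^-}(v(u),w(u))\,du .$$

Restriction to $K$ realizes the representations induced from all the twists $\sigma_\chi=\sigma\otimes\chi$ on one space. This is the *compact picture*.

Let $A(Q,P,\sigma):i_P^G\sigma\to i_Q^G\sigma$ be the standard intertwining operators, which are rational in $\sigma$. Define $\mu$ by

$$A(P,P^-,\sigma)A(P^-,P,\sigma)=\mu(\sigma)^{-1}.$$

It is smooth and non-negative on $\mathcal O$ [W, V.2.1]. Let $c(P)$ be the number of parabolic subgroups with Levi factor $M$. Equivalently, as in [D], $c(P)$ is $|N_G(M)/M|$ times the number of anti-standard parabolic subgroups whose Levi factor is conjugate to $M$.

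Let $Wh(\pi)=\operatorname{Hom}_N(V,\psi)$ and $Wh(\sigma)=\operatorname{Hom}_{N_M}(Z,\psi)$. Two known constructions enter the statement, and both are justified in §4. First, $Wh(\sigma)$ is finite-dimensional and has an inner product defined by

$$\int_{A_MN_M\backslash M}\eta(\sigma(m)z)\,\overline{\eta'(\sigma(m)z')}\,dm=(\eta,\eta')(z,z'). \tag{1}$$

Second, there is a unique isomorphism $\eta\mapsto\xi_\eta$ from $Wh(\sigma)$ to $Wh(\pi)$, due to Rodier and Casselman–Shalika, such that for all $v$ supported in $PN$,

$$\xi_\eta(v)=\eta(I(v)),\qquad\text{where } I(v)=\int_{U^-}\psi(u)^{-1}v(u)\,du. \tag{2}$$

We use it to transport the inner product (1) to $Wh(\pi)$.

### 2.3. The two Fourier transforms

We treat the group case $\bullet=G$ and the Whittaker case $\bullet=\psi$ together. The smooth dual $\check V$ consists of the forms $\check w=(\cdot,w)$ with $w\in V$. Define

$$\mathcal L_G(\sigma)=\check V\otimes V,\qquad \mathcal L_\psi(\sigma)=Wh(\pi)\otimes V .$$

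The second space has the tensor product inner product. On the first we put

$$(\check w\otimes v,\check w'\otimes v')=d_\sigma^{-1}(w',w)(v,v').$$

The vectors of *level $H$* are those in $\check V^H\otimes V^H$, respectively $Wh(\pi)\otimes V^H$. The compact picture and (2) identify $\mathcal L_\bullet(\sigma_\chi)$ with $\mathcal L_\bullet(\sigma)$, isometrically when $\chi\in X(M)$. Smoothness and rationality in $\chi$ refer to this identification, at a fixed level.

For a linear form $\xi$ on $V$, a vector $v\in V$ and an isomorphism $T:\pi\to\pi'$, put

$$E_{\xi\otimes v}(g)=\xi(\pi(g)v),\qquad T_\sharp(\xi\otimes v)=(\xi\circ T^{-1})\otimes Tv,$$

and extend linearly. Then $E_{T_\sharp x}=E_x$.

A *section* $\phi$ assigns a vector $\phi(\sigma)\in\mathcal L_\bullet(\sigma)$ to every $(P,\mathcal O)\in\Theta$ and every $\sigma$ with class in $\mathcal O$, subject to three conditions:

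- $\phi(\sigma')=T_\sharp\phi(\sigma)$ when $T$ is induced by a unitary equivalence $\sigma\to\sigma'$;
- all values of $\phi$ have a common level;
- $\chi\mapsto\phi(\sigma_\chi)$ is smooth on $X(M)$.

At a given level only finitely many pairs $(P,\mathcal O)$ contribute [W, VIII.1.2]. The space $\mathcal S_\bullet$ of sections has the inductive limit of the $C^\infty$ topologies at each level. Abbreviate

$$\int_\Theta(\cdots)\,d\mathsf m(\sigma)=\sum_{(P,\mathcal O)\in\Theta}c(P)^{-1}\int_{\mathcal O}(\cdots)\,\mu(\sigma)\,d\sigma .$$

Give $\mathcal S_\bullet$ the inner product $\int_\Theta(\phi(\sigma),\phi'(\sigma))\,d\mathsf m(\sigma)$. The Fourier transform and the wave packet map are defined by

$$\big(\mathcal F_\bullet f(\sigma),x\big)=(f,E_x)_\bullet\quad(x\in\mathcal L_\bullet(\sigma)),\qquad \mathcal W_\bullet\phi(g)=\int_\Theta E_{\phi(\sigma)}(g)\,d\mathsf m(\sigma).$$

Finally, let $P=MU$ and $P'=M'U'$ be anti-standard. Let $s\in K$ normalize $M_0$ and satisfy $sMs^{-1}=M'$. Writing $\lambda(s)$ for left translation, put

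$$T_s(\sigma)=A(P',sPs^{-1},s\sigma)\,\lambda(s),\qquad C^\bullet_s(\sigma)=T_s(\sigma)_\sharp:\mathcal L_\bullet(\sigma)\to\mathcal L_\bullet(s\sigma).$$

The Plancherel theorem, in either case, consists of the following four statements.

> **(i)** Each $C_s^\bullet$ is rational in $\sigma$, and is regular and unitary on $\mathcal O$.
>
> **(ii)** The integrals defining $\mathcal F_\bullet$ converge absolutely on $\mathcal C_\bullet$. The maps $\mathcal F_\bullet:\mathcal C_\bullet\to\mathcal S_\bullet$ and $\mathcal W_\bullet:\mathcal S_\bullet\to\mathcal C_\bullet$ are well defined and continuous.
>
> **(iii)** $\mathcal F_\bullet$ is a bijection onto
> $$\mathcal S_\bullet^{\rm inv}=\{\phi\in\mathcal S_\bullet:\ \phi(s\sigma)=C_s^\bullet(\sigma)\phi(\sigma)\text{ for all }s,\sigma\},$$
> and its inverse is the restriction of $\mathcal W_\bullet$.
>
> **(iv)** $(f,f')_\bullet=(\mathcal F_\bullet f,\mathcal F_\bullet f')$ for all $f,f'\in\mathcal C_\bullet$.

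**Harish-Chandra's theorem** ([W], in particular V.3.1, VI.3.1, VII.2.5 and VIII.1.1). *Statements (i)–(iv) hold for $\bullet=G$.*

Here is the translation of constants. In [W], the intersections of $K$ with $M$, $U$ and $U^-$ have volume one. The Plancherel density there is $\gamma\,d(\sigma)j(\sigma)^{-1}$, where $\gamma=\gamma(G|M)$ depends only on the conjugacy class of $M$. Our measures give $d_\sigma=\gamma^{-1}d(\sigma)$ and $\mu=\gamma^2j^{-1}$. So that density is $d_\sigma\mu(\sigma)$, and $d_{s\sigma}=d_\sigma$. Also, [W] sums over all $P\supset M_0$ with weight $|W^M|/(|W^G|c(P))$, where $W^M$ and $W^G$ are the Weyl groups. Each anti-standard $P$ has $|W^G|/|W^M|$ conjugates containing $M_0$, which gives our weight $c(P)^{-1}$.

For an arbitrary parabolic subgroup $Q$ with Levi factor $M$, Delorme transports the inner product to $Wh(i_Q^G\sigma)$ from an anti-standard conjugate of $Q$, by a unitary operator $\lambda(w)$ with $w\in K$. His matrix $B(P,Q,\sigma)$ is the transpose $\xi\mapsto\xi\circ A(Q,P,\sigma)$, and his operator $C^0(s,P',P,\sigma)$ is our $C_s^\psi(\sigma)$. His main theorem and Assertion A therefore read as follows.

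**Theorem.** *Statements (i)–(iv) hold for $\bullet=\psi$. In particular,*

$$f=\sum_{(P,\mathcal O)\in\Theta}c(P)^{-1}\int_{\mathcal O}\mu(\sigma)\,E_{\mathcal F_\psi f(\sigma)}\,d\sigma\qquad(f\in\mathcal C_\psi).$$

*Moreover, $B(P,Q,\sigma)^*=B(Q,P,\sigma)$ as rational functions on $\mathcal O$.*

### 2.4. Standard facts about $G$

Besides the Iwasawa and Bruhat decompositions, admissibility and Schur orthogonality, we use the following.

**(F1)** There is $r\in\mathbb N$ such that $\int_G\Xi^2L^{-r}<\infty$ and such that, on $A^-$, we have $\Delta\ll\Xi\ll\Delta\ell^r$ and $\ell\asymp L$. Right translation by a fixed element changes each of these four functions by a bounded factor [W, I.1 and II.1].

**(F2)** There are arbitrarily small $J$ with $J=(J\cap N)(J\cap P_0^-)$ and $a^{-1}(J\cap P_0^-)a\subset J$ for all $a\in A^-$ [C, Proposition 1.4.4].

**(F3)** If $\varphi$ is a smooth matrix coefficient of a discrete series of $G$, and $Y$ is a finite union of cosets of $G^1$, then $1_Y\varphi\in\mathcal C_G$ [W, III.1.2].

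**(F4)** On $\mathcal O$ we have $A(Q,P,\sigma)^*=A(P,Q,\sigma)$. The product $A(P,Q,\sigma)A(Q,P,\sigma)$ is a scalar rational function that is not identically zero [W, IV.1 and IV.3].

## 3. The cut-off

**Lemma 1.** *For every $H$ there are $J\subset H$ and a bounded function $\theta\ge0$ on $J\backslash G/H$, with support $\Sigma\subset G$, such that:*

*(a) every Whittaker function of level $H$ vanishes outside $N\Sigma$ and is constant on each double coset $JxH\subset\Sigma$;*

*(b) $\int_N\theta(ng)\,dn=1$ for $g\in N\Sigma$;*

*(c) on $\Sigma$ we have $\Delta\ll\Xi\ll\Delta\ell^r$ and $\ell\asymp L$.*

*Proof.* Since $A_0\backslash M_0$ is compact, there is a finite set $\Omega$ with $G=NA_0\Omega H$. For each simple root $\alpha$ choose $n_\alpha\in N_\alpha$ with $\psi(n_\alpha)\ne1$. There is $R$ such that, if $a\in A_0$ and $|\alpha(a)|>R$, then $a^{-1}n_\alpha a\in yHy^{-1}$ for all $y\in\Omega$. For such $a$, and any $f$ of level $H$,

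$$\psi(n_\alpha)f(ay)=f(n_\alpha ay)=f(ay),$$

so $f(ay)=0$. Replace $\Omega$ by $a_0\Omega$, where $a_0\in A_0$ satisfies $|\alpha(a_0)|\ge R$ for all simple $\alpha$. Then every $f$ of level $H$ vanishes outside $NA^-\Omega H$.

Choose $J\subset H$ as in (F2), so small that $\psi$ is trivial on $J\cap N$ and $y^{-1}Jy\subset H$ for all $y\in\Omega$. For $x=ay\in A^-\Omega$ we have $(J\cap P_0^-)x\subset aJy\subset xH$. Hence

$$JxH=(J\cap N)xH. \tag{3}$$

Let $D\subset A^-\Omega$ be a set of representatives for the $(N,H)$-double cosets in $NA^-\Omega H$, and put $\Sigma=JDH$. By (3), assertion (a) holds, and $\Sigma\cap NxH=JxH$ for $x\in D$.

Let $\theta$ vanish outside $\Sigma$. On $JxH$, for $x\in D$, give it the value

$$\operatorname{vol}\{n\in N:\ nx\in JxH\}^{-1}.$$

The set in braces is compact and contains $J\cap N$. So this value is positive and at most $\operatorname{vol}(J\cap N)^{-1}$, and (b) holds by construction.

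Finally, $\Xi$ and $L$ are constant on $JxH$ because they are $K$-bi-invariant, and $\Delta$ and $\ell$ are constant there by (3). Since $\Omega$ is finite, (c) follows from (F1). ∎

**Corollary 2.** *With this notation, let $f$ and $f'$ be Whittaker functions of level $H$.*

*(a) $\|\theta f\|_{G,\nu}\ll\|f\|_{\psi,\nu}$, and $\theta f$ is left $J$-invariant and right $H$-invariant.*

*(b) $\|f\|_{\psi,\nu}\ll\|e_Jf\|_{G,\nu+r}$.*

*(c) $(f,f')_\psi=(\theta f,e_Jf')_G$, and one side converges absolutely if and only if the other does.*

*The implied constants do not depend on $f$.*

*Proof.* By Lemma 1(a), $f=e_Jf$ on $\Sigma$, and the supremum defining $\|f\|_{\psi,\nu}$ may be taken over $\Sigma$. So (a) and (b) follow from Lemma 1(c) and the boundedness of $\theta$. By Lemma 1(b), $\int_{N\backslash G}f\overline{f'}=\int_G\theta f\overline{f'}$, and likewise with absolute values. Since $f'=e_Jf'$ on $\Sigma$, this gives (c). ∎

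In particular, every $f\in\mathcal C_\psi$ is square-integrable on $N\backslash G$, since $\theta|f|^2\ll\Xi^2L^{-r}$.

## 4. A limit formula

Throughout this section $P=MU$ is anti-standard.

**Lemma 3.** *Let $(\sigma,Z)$ be a discrete series of $M$. Then $Wh(\sigma)$ is finite-dimensional, and (1) converges and defines an inner product on it. If $(\eta_i)$ is an orthonormal basis, then*

$$\int_{N_M}\psi(n)^{-1}(\sigma(n)z,z')\,dn=d_\sigma^{-1}\sum_i\eta_i(z)\overline{\eta_i(z')}, \tag{4}$$

*and the integral converges absolutely.*

*Proof.* The statement concerns only $M$ and the non-degenerate character $\psi|_{N_M}$, and the proof works for any Haar measures. So we may assume $M=G$.

Let $0\ne z\in Z^H$, and take $J$ from Lemma 1. For $\eta\in Wh(\sigma)$ put $f(g)=\eta(\sigma(g)z)$. Then $e_Jf$ is the ordinary matrix coefficient attached to $z$ and $\eta\circ\sigma(e_J)$. If $\eta\circ\sigma(e_J)=0$, then $f=0$ by Corollary 2(b), so $\eta=0$ by irreducibility. Thus $Wh(\sigma)$ embeds in the finite-dimensional space $\check Z^J$.

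Choose a finite union $Y$ of cosets of $G^1$ with $A_GY=G$. The normal subgroup $G^1$ contains $N$ and $K$. So $1_Yf$ is a Whittaker function of level $H$, and $e_J(1_Yf)=1_Ye_Jf$ lies in $\mathcal C_G$ by (F3). Corollary 2(b) gives $1_Yf\in\mathcal C_\psi$. Hence $|f|\ll\Delta$ on $G$, and $f$ is square-integrable modulo $A_GN$. Schur's lemma now gives the inner product (1).

Put $\varphi(g)=(\sigma(g)z,z')$. By (F3), the left $K$-invariance of $\Xi L^{-r}$, and (F1),

$$\int_{A_G\backslash G}|\varphi|\,\Delta\ \ll\ \int_G\Xi L^{-r}\Delta=\int_G\Xi^2L^{-r}<\infty. \tag{5}$$

By Fubini's theorem, $\int_N|\varphi(ng)|\,dn$ is finite for almost all $g$. It is therefore finite for $g=1$, since $\varphi$ is right $H$-invariant.

For fixed $z'$, the left side of (4) thus defines a form $\eta_{z'}\in Wh(\sigma)$ in the variable $z$. Take $z$ of norm one in (1) and unfold the integral over $N$, which is allowed by (5) and the bound $|f|\ll\Delta$. For every $\eta\in Wh(\sigma)$ we get

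$$(\eta_{z'},\eta)=\int_{A_G\backslash G}(\sigma(g)z,z')\,\overline{\eta(\sigma(g)z)}\,dg .$$

If $J'$ fixes $z'$, we may replace $\eta$ in this integral by the smooth form $\eta\circ\sigma(e_{J'})$. Schur orthogonality then gives $(\eta_{z'},\eta)=d_\sigma^{-1}\overline{\eta(z')}$. Expanding $\eta_{z'}$ in the basis $(\eta_i)$ proves (4). ∎

Fix an increasing sequence of compact open subgroups $N_k$ of $N$ with union $N$. In any smooth representation $\pi$ of $G$, put

$$\Pi_k=\int_{N_k}\psi(n)^{-1}\pi(n)\,dn,\qquad \epsilon_k=\operatorname{vol}(N_k)^{-1}\Pi_k .$$

For $n\in N_k$ we have $\pi(n)\epsilon_k=\epsilon_k\pi(n)=\psi(n)\epsilon_k$. Hence $\epsilon_{k'}\epsilon_k=\epsilon_k\epsilon_{k'}=\epsilon_{k'}$ for $k'\ge k$. If $\pi$ is unitary, $\epsilon_k$ is self-adjoint.

**Lemma 4.** *Let $\tau$ be any smooth representation of $M$, and let $v\in i_P^G\tau$. Then $\epsilon_kv$ is supported in $PN$ for all large $k$.*

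*Proof.* Order the finitely many Bruhat cells $PwN$, with $w$ normalizing $A_0$, so that each initial union is closed and the open cell $PN$ comes last.

Let $PwN\ne PN$. Then $wN_\alpha w^{-1}\subset U$ for some simple root $\alpha$. Otherwise $w$ would send every simple root, and hence every positive root, to a root of $P^-$. Both $P^-$ and $w^{-1}P^-w$ would then contain $P_0$, which forces $w\in P^-\subset PN$. So there is $n_w\in N$ with $\psi(n_w)\neq1$ and $wn_ww^{-1}\in U$.

Suppose $v$ vanishes on the cells preceding $PwN$. Its support in $PwN$ is then compact modulo $P$, so it lies in $PwN_k$ for large $k$. We may also assume $n_w\in N_k$. The vector $v'=\epsilon_kv$ satisfies

$$\psi(n_w)v'(w)=v'(wn_w)=v'(w).$$

So $v'$ vanishes at $w$, and hence on $PwN_k$. It also vanishes on the rest of $PwN$ and on the preceding cells, since these sets are right $N_k$-stable and $v$ vanishes on them. Replace $v$ by $v'$ and pass to the next cell. The relation $\epsilon_{k'}\epsilon_k=\epsilon_{k'}$ completes the induction. ∎

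**The isomorphism (2).** Let $V^\circ\subset V$ be the $N$-stable subspace of vectors supported in $PN$. By Lemma 4, each $\xi^\circ\in\operatorname{Hom}_N(V^\circ,\psi)$ extends uniquely to an element of $Wh(\pi)$, namely $v\mapsto\xi^\circ(\epsilon_kv)$ for large $k$.

Restriction to $U^-$ identifies $V^\circ$ with $C_c^\infty(U^-,Z)$. By uniqueness of Haar measure, its $(U^-,\psi)$-equivariant forms are exactly the forms $\eta\circ I$, with $\eta$ a linear form on $Z$. The map $I$ is surjective, and $I(\pi(n)v)=\sigma(n)I(v)$ for $n\in N_M$. So $\eta\circ I$ is $(N,\psi)$-equivariant exactly when $\eta\in Wh(\sigma)$. This proves (2), also for non-unitary twists of $\sigma$.

**Dependence on $\chi$.** Let $\tau$ be the smooth representation of $M$ on $\mathbb C[M/M^1]\otimes Z$, the space of $Z$-valued polynomials in $\chi$, given by $(\tau(m)z)(\chi)=\sigma_\chi(m)z(\chi)$. A fixed vector $v$ in the compact picture gives a family $v_\chi\in i_P^G\sigma_\chi$, and this family is a single element of $i_P^G\tau$. Applying Lemma 4 to it gives the following.

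> **(U)** For each large $k_0$ there is a compact set $C\subset U^-$, independent of $\chi$, such that $\epsilon_{k_0}v_\chi$ is supported in $PC$. Moreover, $I(\epsilon_{k_0}v_\chi)$ is a $Z$-valued polynomial in $\chi$.

In particular, $\xi_\eta(v_\chi)=\eta(I(\epsilon_{k_0}v_\chi))$ is a polynomial in $\chi$.

**Proposition 5.** *Let $\sigma$ be a discrete series of $M$, and let $(\xi_i)$ be an orthonormal basis of $Wh(\pi_\sigma)$. Then for $v,w\in V$,*

$$\lim_{k\to\infty}(\Pi_kv,w)=d_\sigma^{-1}\sum_i\xi_i(v)\overline{\xi_i(w)}. \tag{6}$$

*For $v,w$ fixed in the compact picture, the convergence is uniform over the twists $\sigma_\chi$ with $\chi\in X(M)$.*

*Proof.* Choose $k_0$ and $C$ as in (U) for both vectors, and put $v'=\epsilon_{k_0}v_\chi$ and $w'=\epsilon_{k_0}w_\chi$. Let $k\ge k_0$ be so large that $C\subset N_k$.

For $u\in C$ we have $(\Pi_kv')(u)=\psi(u)(\Pi_kv')(1)$. For $n\in N_M$ and $u\in U^-$ we have $v'(nu)=\sigma(n)v'(u)$. This vanishes unless $u\in C$, and in that case $nu\in N_k$ if and only if $n\in N_k$. Therefore

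$$(\Pi_kv')(1)=\int_{N_k\cap M}\psi(n)^{-1}\sigma(n)I(v')\,dn .$$

Computing the inner product as an integral over $U^-$, we obtain

$$(\Pi_kv_\chi,w_\chi)=(\Pi_kv',w')=\int_{N_k\cap M}\psi(n)^{-1}\big(\sigma(n)I(v'),I(w')\big)\,dn .$$

Now (6) follows from (4) and (2). The right side depends on $\chi$ only through $I(v')$ and $I(w')$. By (U), these stay in a bounded subset of a fixed finite-dimensional subspace of $Z$. So the convergence is uniform. ∎

## 5. Proof of the theorem

For any $J$, define

$$\kappa_J:\mathcal L_\psi(\sigma)\to\mathcal L_G(\sigma),\qquad \kappa_J(\xi\otimes v)=(\xi\circ\pi(e_J))\otimes v .$$

It commutes with all the maps $T_\sharp$, and

$$E_{\kappa_Jx}=e_JE_x. \tag{7}$$

For a given $\sigma$, the map $\kappa_J$ is injective when $J$ is small, because $Wh(\pi)$ is finite-dimensional and $V=\bigcup_JV^J$. By the definition of the inner products, its adjoint is

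$$\kappa_J^*(\check w\otimes v)=d_\sigma^{-1}\sum_i\overline{\xi_i(\pi(e_J)w)}\ \xi_i\otimes v. \tag{8}$$

By (U), at each level $\kappa_J$ and $\kappa_J^*$ are given by matrices of polynomials on $X(M)$. Unitary equivalences $\sigma\to\sigma'$ act unitarily on both fibres, so they commute with $\kappa_J^*$ as well as with $\kappa_J$. We thus obtain continuous maps $\kappa_J:\mathcal S_\psi\to\mathcal S_G$ and $\kappa_J^*:\mathcal S_G\to\mathcal S_\psi$.

### Step 1. Assertion A and statement (i)

Formula (6) is preserved by unitary equivalence, so it holds for $i_Q^G\sigma$ for every $Q$ with Levi factor $M$. Let $T:\pi\to\pi'$ be $A(Q,P,\sigma)$ or $T_s(\sigma)$, at a point of $\mathcal O$ where it is defined. Apply (6) to both sides of $(\Pi_kTv,w)=(\Pi_kv,T^*w)$. The formal degrees agree, so

$$\sum_i\xi'_i(Tv)\overline{\xi'_i(w)}=\sum_j\xi_j(v)\overline{\xi_j(T^*w)},$$

where $(\xi_j)$ and $(\xi'_i)$ are orthonormal bases of $Wh(\pi)$ and $Wh(\pi')$. Write $\xi_i'\circ T=\sum_jb_{ij}\xi_j$ and $\xi_j\circ T^*=\sum_ib'_{ji}\xi'_i$. Linear independence gives $b_{ij}=\overline{b'_{ji}}$. Thus the transposes on Whittaker functionals satisfy

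$$(T^t)^*=(T^*)^t. \tag{9}$$

Together with (F4), this is the identity $B(P,Q,\sigma)^*=B(Q,P,\sigma)$.

By (F4), on a dense open subset of $\mathcal O$ the operator $T_s(\sigma)$ is a non-zero multiple of a unitary isomorphism $T$. By (9), $T^t$ is unitary. Hence $C_s^\psi(\sigma)=(T^t)^{-1}\otimes T$ is unitary on that subset.

Wherever $T_s(\sigma)$ is defined and invertible, including at non-unitary twists, we have

$$\kappa_J\,C_s^\psi(\sigma)=C_s^G(\sigma)\,\kappa_J. \tag{10}$$

Given $\sigma_0\in\mathcal O$, choose $J$ such that $\kappa_J$ is injective at $s\sigma_0$. A polynomial matrix that is injective at a point has a rational left inverse that is regular there. Since $C_s^G$ is rational and regular at $\sigma_0$, (10) shows that $C_s^\psi$ is too. By continuity, $C_s^\psi$ is unitary and satisfies (10) on all of $\mathcal O$. This proves (i).

### Step 2. Statement (ii)

Let $\phi\in\mathcal S_\psi$ have level $H$. Then $\mathcal W_\psi\phi$ is a Whittaker function of level $H$, defined by integrating continuous functions over finitely many compact tori. By (7),

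$$e_J\mathcal W_\psi\phi=\mathcal W_G(\kappa_J\phi)\qquad\text{for every }J. \tag{11}$$

Take $J$ and $\theta$ from Lemma 1. Corollary 2(b) and the continuity of $\mathcal W_G\kappa_J$ show that $\mathcal W_\psi\phi$ lies in $\mathcal C_\psi$ and depends continuously on $\phi$.

Now let $f\in\mathcal C_\psi$ and $x\in\mathcal L_\psi(\sigma)$ have level $H$. By Corollary 2(a), $\theta f\in\mathcal C_G$, and $\mathcal F_G(\theta f)$ takes values in $\check V^J\otimes V^H$. Corollary 2(c) and (7) give

$$(f,E_x)_\psi=(\theta f,E_{\kappa_Jx})_G=\big(\mathcal F_G(\theta f)(\sigma),\kappa_Jx\big),$$

with absolute convergence. Shrinking $H$ shows that the left side converges absolutely for every $x$. It is $H$-invariant as a function of $x$, so it is determined by its values at level $H$. Hence

$$\mathcal F_\psi f=\kappa_J^*\,\mathcal F_G(\theta f). \tag{12}$$

At each level this is a composite of three continuous maps. This proves (ii).

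### Step 3. Inversion

Keep this notation, and put $t=\mathcal F_G(\theta f)$. Harish-Chandra's inversion formula says that $\theta f=\mathcal W_Gt$. Fix $g\in G$, evaluate this identity at $ng$, and integrate against $\psi(n)^{-1}$ over the compact group $N_k$:

$$f(g)\int_{N_k}\theta(ng)\,dn=\int_\Theta\left(\int_{N_k}\psi(n)^{-1}E_{t(\sigma)}(ng)\,dn\right)d\mathsf m(\sigma). \tag{13}$$

As $k\to\infty$, the left side tends to $f(g)$ by Lemma 1(a),(b).

On each of the finitely many orbits that contribute, $t$ is a finite sum of fixed tensors $\check w\otimes v\in\check V^J\otimes V^H$ with bounded coefficients. For such a tensor the inner integral is $(\Pi_k\pi(g)v,w)$. By (6) and (8), it tends to $E_{\kappa_J^*(\check w\otimes v)}(g)$. The convergence is uniform in $\chi$, because $\pi_{\sigma_\chi}(g)v$ stays bounded in the finite-dimensional space $V^{K\cap gHg^{-1}}$.

So the right side of (13) tends to $\mathcal W_\psi(\kappa_J^*t)(g)$. By (12),

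$$\mathcal W_\psi\mathcal F_\psi f=f. \tag{14}$$

### Step 4. Statement (iii)

Let $f\in\mathcal C_\psi$. On a dense subset of $\mathcal O$ we have $E_{C_s^\psi(\sigma)x}=E_x$, and hence

$$\big(\mathcal F_\psi f(s\sigma),C_s^\psi(\sigma)x\big)=\big(\mathcal F_\psi f(\sigma),x\big)\qquad\text{for all }x.$$

Since $C_s^\psi(\sigma)$ is unitary, $\mathcal F_\psi f(s\sigma)=C_s^\psi(\sigma)\mathcal F_\psi f(\sigma)$. By continuity this holds on all of $\mathcal O$, so $\mathcal F_\psi f\in\mathcal S_\psi^{\rm inv}$.

Conversely, let $\phi\in\mathcal S_\psi^{\rm inv}$. By (10), $\kappa_J\phi\in\mathcal S_G^{\rm inv}$. Applying $\mathcal F_G$ to (11) therefore gives

$$\mathcal F_G(e_J\mathcal W_\psi\phi)=\kappa_J\phi\qquad\text{for every }J. \tag{15}$$

If $\mathcal W_\psi\phi=0$, then $\kappa_J\phi=0$ for every $J$, and so $\phi=0$. Thus $\mathcal W_\psi$ is injective on $\mathcal S_\psi^{\rm inv}$.

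For any $\phi\in\mathcal S_\psi^{\rm inv}$, the section $\phi-\mathcal F_\psi\mathcal W_\psi\phi$ is invariant, and $\mathcal W_\psi$ sends it to zero by (14). Hence $\mathcal F_\psi\mathcal W_\psi\phi=\phi$. With (14), this proves (iii).

### Step 5. Statement (iv)

Let $f,f'\in\mathcal C_\psi$ have level $H$, and take $J$ and $\theta$ from Lemma 1. Apply (11) and (15) to $\phi=\mathcal F_\psi f'$. By (14), they show that $e_Jf'\in\mathcal C_G$ and $\mathcal F_G(e_Jf')=\kappa_J\mathcal F_\psi f'$. Corollary 2(c), the isometry for the group, and (12) now give

$$(f,f')_\psi=(\theta f,e_Jf')_G=\big(\mathcal F_G(\theta f),\kappa_J\mathcal F_\psi f'\big)=(\mathcal F_\psi f,\mathcal F_\psi f').$$

This proves (iv) and completes the proof of the theorem. ∎
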